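\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}\newtheorem{defin}{Definition}
\theoremstyle{remark}\newtheorem{rem}{Remark}

\newcommand\bN{{\mathbb N}}\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}\newcommand\bT{{\mathbb T}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cB{{\mathcal B}}\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}\newcommand\cM{{\mathcal M}}
\newcommand\cN{{\mathcal N}}\newcommand\cO{{\mathcal O}}
\newcommand\leb{{\mathbf m}}\newcommand\ve{\varepsilon}
\newcommand\corr{\operatorname{cor}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ent{\operatorname{ent}}
\numberwithin{equation}{section}

\title[Convex twist maps]{Mixing rates for convex symplectic twist maps in any dimension}
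\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise exponential mixing for symplectic twist maps of $\bT^{2d}$ with a strictly convex potential. When the potential is analytic and the linear part is irreducible, we prove that the only alternative is a power law with exponent in $(d,3d]$, and we identify its leading term.
\end{abstract}

\maketitle

\section{Introduction}
Correlations in Hamiltonian systems are expected to decay slowly when orbits can linger near a non-hyperbolic set. One would like to know which sets have this effect, and how the rate depends on them and on the number of degrees of freedom. Young towers \cite{You} and operator renewal theory \cite{Sa1,Go,BMT} reduce the question to the construction of a good induced map and the estimate of its return time. For smooth conservative systems this has been done mainly on surfaces, see for instance \cite{PSS,LMM}. In higher dimension there are sharp results for intermittent expanding maps \cite{HV,EMV,BMT}, where poor control of the distortion is a main obstacle.

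The basic symplectic example is the family of maps of $\bT^2$ with a parabolic fixed point studied in \cite{AP,LM}. Eslami and Liverani \cite{EL} showed that, under a symmetry assumption, its correlations decay like $n^{-3}$ up to logarithms. Their proof uses an almost conserved energy to integrate the motion near the fixed point. With several degrees of freedom this motion need not be integrable, and the first return map can have unbounded distortion. Moreover, hyperbolicity can fail in some directions only, and on a large set.

In this paper we treat the maps of the same form in every dimension. We show that non-hyperbolic orbits, however many, do not prevent exponential mixing unless the potential has a very rigid degeneracy (Theorem \ref{thm:exp}). For almost Anosov maps we find the leading term of the correlations of all H\"older observables (Theorem \ref{thm:poly}). For analytic potentials with irreducible linear part these two cases are exhaustive (Theorem \ref{thm:an}). We know of no earlier sharp rate for such maps with $d\ge2$, apart from products.

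The main tool is the convexity of the distance between two orbits, which is a form of the invariant cone condition of \cite{Wo}. It gives control of the distortion over $n$ steps at a scale just below $1/n$, whatever the local dynamics. Several ideas are borrowed. The use of a pressure gap for the non-hyperbolic set, and the rigidity argument along unstable manifolds, are modelled on geodesic flows in nonpositive curvature \cite{BCFT,BSp}. Lemma \ref{lem:tame} is a variant of the quantitative Sard theorem \cite{Yo}. The last step relies on Gou\"ezel's renewal theorem \cite{Go}.

Section \ref{sec:prelim} contains the statements and the basic consequences of convexity. Section \ref{sec:neutral} describes the non-hyperbolic set and Section \ref{sec:MP} introduces the symbolic dynamics. In Section \ref{sec:ret} we construct the inducing set and estimate the return time. Section \ref{sec:mix} deduces the mixing rates.

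\begin{rem}[Notation]
Both $f\ll g$ and $f=\cO(g)$ mean $|f|\le Cg$. The positive constants $C,c$ may depend on the map and on parameters already fixed, but not on the orbit or on the time. We put $\Delta u_j=u_{j+1}-2u_j+u_{j-1}$, write $1$ for the identity matrix, and omit integer parts.
\end{rem}

\section{Preliminaries and results}\label{sec:prelim}
Let $V\in\cC^\infty(\bR^d)$ be strictly convex, and suppose that $h=\nabla V$ satisfies $h(x+k)=h(x)+Bk$ for all $k\in\bZ^d$, where $B$ is an integer matrix. We study the symplectic map of $\bT^{2d}$
\begin{equation}\label{eq:map}
T(x,y)=(x+h(x)+y,\ h(x)+y),
\end{equation}
with Lebesgue measure $\leb$. The Hessian $M=D^2V\ge0$ is periodic and may be degenerate. Its mean $B$ is positive definite, since $\ker B$ is rational and $h$ is injective. We call $B$ \emph{irreducible} if its characteristic polynomial is irreducible over $\bQ$.

For $z=(x,y)$ write $T^jz=(x_j,y_j)$. Formula \eqref{eq:map} also defines a lift of $T$ to $\bR^{2d}$. Its orbits are the solutions of $\Delta x_j=h(x_j)$, with $y_j=x_j-x_{j-1}$.

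\begin{defin}
A point $z$ is \emph{neutral} if $E(z)=\bigcap_{j\in\bZ}\ker M(x_j)\ne\{0\}$. The neutral points form a compact invariant set $\cN$. Given a subspace $E\neq\{0\}$ of $\bR^d$, the orbit of $z$ is \emph{$E$-flat} if
\[
M(x')E=0\quad\text{for all }x'\in x_j+E^\perp\text{ and all }j\in\bZ .
\]
If this holds with $E=\bR^d$, that is $M(x_j)=0$ for all $j$, we call $z$ \emph{flat}.
\end{defin}

Let
\[
\corr(\Phi,\Psi,n)=\int\Phi\cdot\Psi\circ T^n\,d\leb-\int\Phi\,d\leb\int\Psi\,d\leb .
\]
The map is \emph{exponentially mixing} if, for each $\eta\in(0,1]$, there is $c>0$ such that $\corr(\Phi,\Psi,n)\ll e^{-cn}\|\Phi\|_{\cC^\eta}\|\Psi\|_{\cC^\eta}$.

\begin{thm}\label{thm:exp}
The map $T$ is exponentially mixing if and only if it has no $E$-flat orbit for any $E$. If an $E$-flat orbit exists, then $E$ is rational and $B$-invariant. In particular, if $B$ is irreducible, then $T$ is exponentially mixing if and only if it has no flat point.
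\end{thm}

We call $T$ \emph{almost Anosov} if $\cN$ is finite and there is $q>2$ such that
\begin{equation}\label{eq:type}
\langle h(x+u)-h(x),u\rangle\gg|u|^q\qquad\text{for }(x,y)\in\cN\text{ and small }u.
\end{equation}
For analytic $V$, \eqref{eq:type} is automatic by the {\L}ojasiewicz inequality. Fix a small $\delta>0$ and, for $p\in\cN$, define
\[
a_n(p)=\leb\{z:\operatorname{dist}(T^jz,T^jp)\le\delta\text{ for }0\le j\le n\}.
\]
If there are flat points, set
\[
\gamma=\liminf_{n\to\infty}\frac{-\log\sum_{p\text{ flat}}a_n(p)}{\log n}.
\]

\begin{thm}\label{thm:poly}
Let $T$ be almost Anosov with a flat point. Then $d<\gamma\le3d$. For each $\eta\in(0,1]$ there is $\ve>0$ such that, for all $\Phi,\Psi\in\cC^\eta$ of zero mean,
\begin{equation}\label{eq:main}
\corr(\Phi,\Psi,n)=\sum_{p\ \mathrm{flat}}a_n(p)\,\Phi(p)\Psi(T^np)
+\cO\big(n^{-\gamma-\ve}\|\Phi\|_{\cC^\eta}\|\Psi\|_{\cC^\eta}\big).
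\end{equation}
Moreover, the following hold for a flat point $p=(x,y)$.
\begin{enumerate}
\item[(i)] If $V$ is analytic, then $\log a_n(p)/\log n$ converges.
\item[(ii)] Suppose that $p$ is fixed and that the first non-affine term in the Taylor series of $V$ at $x$ is a positive definite form $P$ of degree $q$. Then
\[
a_n(p)\sim c_P\,n^{-d(q+2)/(q-2)},
\]
where $c_P\in(0,\infty)$ is the volume of the set of $(\xi(0),\dot\xi(0))\in\bR^{2d}$ for which the solution of $\ddot\xi=\nabla P(\xi)$ exists on $[-\frac12,\frac12]$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:an}
If $V$ is analytic and $B$ is irreducible, then $T$ is almost Anosov. Consequently, either $T$ is exponentially mixing, or \eqref{eq:main} holds with $\sum_{p\ \mathrm{flat}}a_n(p)=n^{-\gamma+o(1)}$ for some $\gamma\in(d,3d]$.
\end{thm}

\begin{rem}
Consider the chain of rotors $V(x)=\sum_{i=1}^dv(x^i-x^{i-1})$, where $x^0=0$ and $v'(t)=t-\frac1{2\pi}\sin2\pi t$. The eigenvalues of $B$ are $2+2\cos\frac{2\pi k}{2d+1}$, $1\le k\le d$, so $B$ is irreducible when $2d+1$ is prime. In that case, for observables of zero mean,
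\[
\corr(\Phi,\Psi,n)=\big(c_P\,\Phi(0)\Psi(0)+o(1)\big)\,n^{-3d}.
\]
The same formula, with $d=1$, holds for the maps of \cite{LM,EL}, with no symmetry assumption. It shows that the faster decay stated in \cite{EL} for an observable of zero mean requires that observable to vanish at the fixed point.
\end{rem}

\begin{rem}
We do not determine the rate for maps that have an $E$-flat orbit but are not almost Anosov. We also do not know whether $\gamma$ is always rational in Theorem \ref{thm:an}.
\end{rem}

The rest of this section collects consequences of convexity. A \emph{Jacobi sequence} is a solution of $\Delta u_j=M_ju_j$, where the $M_j\geq0$ are symmetric. Tangent vectors evolve in this way with $M_j=M(x_j)$. So does the difference $u_j$ of two lifted orbits, with $M_j=\int_0^1M(x_j+tu_j)\,dt$. Every Jacobi sequence satisfies
\begin{equation}\label{eq:convex}
|u_{j+1}|+|u_{j-1}|\ge|(2+M_j)u_j|\ge2|u_j|,\qquad \Delta|u_j|^2\ge|u_{j+1}-u_j|^2 .
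\end{equation}
Thus $|u_j|$ is convex, and $\Delta|u_j|=0$ forces $M_ju_j=0$.

\begin{lem}\label{lem:conj}
Two lifted orbits at bounded distance coincide. The map $T$ is topologically conjugate to the hyperbolic automorphism $T_B(x,y)=(x+Bx+y,Bx+y)$.
\end{lem}
\begin{proof}
A bounded convex sequence on $\bZ$ is constant. Hence $h(x_j)=h(x_j')$, and so $x_j=x_j'$. By \cite{Fr}, $T$ is semiconjugate to $T_B$ by a continuous surjection whose lift is at bounded distance from the identity. By the first claim this surjection is injective.
\end{proof}

\begin{lem}\label{lem:contr}
Let $\cK$ be a compact set disjoint from $\cN$. There are $R\in\bN$, $c>0$ and $\theta\in(0,1)$ with the following property. Let $u$ be a Jacobi sequence with $M_j=\int_0^1M(x_j+t\xi_j)\,dt$, where $|\xi_j|\le1$. If $T^kz\in\cK$, then
\begin{equation}\label{eq:strict}
|u_{k-R}|+|u_{k+R}|\ge(2+c)|u_k| .
\end{equation}
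If $|u_j|$ is monotone on an interval containing $N$ visits to $\cK$, then its minimum there is $\cO(\theta^N)$ times its maximum.
\end{lem}
\begin{proof}
Take $k=0$, and $R$ such that $\bigcap_{|j|<R}\ker M(x_j)=\{0\}$ on $\cK$. If no $c$ works, compactness yields a sequence with $|u_{-R}|+|u_R|=2|u_0|=2$. Then $|u_j|$ is affine, so $M_ju_j=0$ for $|j|<R$ and $u_j$ is affine too. Hence these $u_j$ are positive multiples of $u_0$, and $u_0\in\ker M_j\subset\ker M(x_j)$ for $|j|<R$, a contradiction. The last claim follows by applying \eqref{eq:strict} at visits at least $R$ steps apart.
\end{proof}

We will use the endpoints $(x_0,x_n)$ as coordinates on $\bR^{2d}$. They determine a unique orbit, namely the minimiser of the strictly convex action $\sum_j\frac12|x_{j+1}-x_j|^2+V(x_j)$. By \eqref{eq:convex}, moving the endpoints by at most $\rho$ moves each intermediate $x_j$ by at most $\rho$.

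For a symmetric matrix $0\le S\le1$, let $H(S)$ be the quadratic form
\[
\langle Su_1,u_1\rangle+\sum_{j=1}^{n-1}\big(|u_{j+1}-u_j|^2+\langle M(x_j)u_j,u_j\rangle\big),\qquad u_n=0,
\]
in the variables $u_1,\dots,u_{n-1}$. Gaussian elimination gives
\begin{equation}\label{eq:det}
\det H(S)=\prod_{j=1}^{n-1}\det(1+S_j+M(x_j)),
\end{equation}
where $S_1=S$ and $S_{j+1}=1-(1+S_j+M(x_j))^{-1}$. For $S=1$, the tangent Jacobi sequences with $u_0=0$ satisfy $u_{j+1}=(1+S_j+M(x_j))u_j$. Therefore, with $D_n(z)=\det H(1)$,
\begin{equation}\label{eq:vol}
d\leb=D_n^{-1}\,dx_0\,dx_n .
\end{equation}
We write $H(1)=H_0+\cM$, where $H_0$ is $-\Delta$ with Dirichlet conditions and $\cM=\operatorname{diag}M(x_j)$. Note that $D_n\ge\det H_0=n^d$.

\begin{lem}\label{lem:U}
There is a continuous field $0\le U\le1$ of symmetric matrices on $\bT^{2d}$ with $U\circ T=1-(1+U+M)^{-1}$. Put $J=\det(1+U+M)$ and $J_n=\prod_{0\le j<n}J\circ T^j$. For every invariant probability $\nu$, $\int\log J\,d\nu$ is the integral of the sum of the positive Lyapunov exponents. Moreover, $J_n\ll D_n$ everywhere, and $D_n\ll J_n$ on each compact set disjoint from $\cN$.
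\end{lem}
\begin{proof}
Start the recursion from $1$ in the remote past. The monotone limit is a solution. Any solution $0\le U_j\le1$ along a backward orbit defines, through $u_j=(1+U_j+M(x_j))^{-1}u_{j+1}$, a Jacobi sequence that is bounded in the past, has a prescribed value $u_0$, and satisfies $u_j-u_{j-1}=U_ju_j$. A Jacobi sequence bounded in the past has nondecreasing norm, so it is determined by $u_0$. Thus the solution is unique, and hence continuous by compactness.

The graph of $U$ is an invariant Lagrangian bundle with nonnegative exponents and Jacobian $J$. By symplectic duality the remaining exponents are nonpositive. This proves the claim on $\int\log J\,d\nu$.

Since $U\le1$, \eqref{eq:det} gives $J_n\ll D_n$. If $z\in\cK$ and $u$ is bounded in the past, then \eqref{eq:strict} and convexity give $\langle u_R-u_{R-1},u_R\rangle\gg|u_R|^2$. This means $U(T^Rz)\ge c$. For $S\ge c$ we have $\det H(S)\ge c^d\det H(1)$, because $cH(1)\le H(S)\le H(1)$ and the two forms differ by rank at most $d$. Applying this to the part of the orbit after time $R$ gives $D_n\ll J_n$.
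\end{proof}

The square root of a nonnegative function with bounded second derivatives is Lipschitz. Applied to $\langle Me,e\rangle$, this gives
\begin{equation}\label{eq:glaeser}
M(x')\le(1+\lambda)M(x)+C\lambda^{-1}|x-x'|^2,\qquad0<\lambda\le1 .
\end{equation}

\begin{lem}[Distortion]\label{lem:dist}
If the endpoints of the lifted orbits of $z$ and $z'$ differ by at most $\rho\le1/n$, then
\[
\log D_n(z')\le\log D_n(z)+C\rho n\big(1+\log(n^{-d}D_n(z))\big).
\]
\end{lem}
\begin{proof}
Let $H=H_0+\cM$ be the form at $z$. Use \eqref{eq:glaeser} with $\lambda=\rho n$. By concavity of $\log\det$, the increase of $\log D_n$ is at most $\rho n\tr(H^{-1}\cM)+C\rho n^{-1}\tr H_0^{-1}$. We have $\tr H_0^{-1}\le dn^2$ and, again by concavity, $\tr(H^{-1}\cM)\le\log\det H-\log\det H_0$.
\end{proof}

Finally, let $T$ be almost Anosov and let $p\in\cN$ have period $\kappa$. Denote by $p_j$ the positions along its lifted orbit. For a nearby orbit, $u_j=x_j-p_j$ satisfies $\Delta u_j=h_j(u_j)$, where $h_j(u)=h(p_j+u)-h(p_j)$ is $\kappa$-periodic in $j$. Put $\alpha=2/(q-2)$.

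\begin{lem}[Dynamics near a neutral orbit]\label{lem:KO}
If $|u_j|\le\delta$ for $|j|\le\ell$, then
\[
|u_0|\ll\ell^{-\alpha},\qquad\sum_{|j|\le\ell/4}|u_{j+1}-u_j|^2\ll\ell^{-1-2\alpha},\qquad|u_\kappa-u_0|\ll\ell^{-1-\alpha}.
\]
\end{lem}
\begin{proof}
By \eqref{eq:convex} and \eqref{eq:type}, $\Delta|u_j|\gg|u_j|^{q-1}$. We may assume $|u_1|\ge|u_0|$, the other time direction being symmetric. Then $|u_j|$ increases for $j\ge0$, and from a value $r$ it doubles in $\cO(r^{-1/\alpha})$ steps. Summing these times gives $\ell\ll|u_0|^{-1/\alpha}$.

It follows that the convex sequence $|u_j|^2$ is $\cO(\ell^{-2\alpha})$ for $|j|\le\ell/2$. Its increments are therefore $\cO(\ell^{-1-2\alpha})$ for $|j|\le\ell/3$, and the second bound follows from \eqref{eq:convex}. Consequently $|u_{j+\kappa}-u_j|\ll\ell^{-1-\alpha}$ for some $j<0$ and some $j>0$. Since $u_{j+\kappa}-u_j$ is a Jacobi sequence, the same holds at $j=0$.
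\end{proof}

\section{The neutral set}\label{sec:neutral}
Denote entropy by $\ent$. By Lemma \ref{lem:U}, Ruelle's inequality reads $\ent(\nu)\le\int\log J\,d\nu$, and Pesin's formula gives equality for $\nu=\leb$.

\begin{prop}\label{prop:rigid}
If an ergodic probability $\nu$ on $\cN$ satisfies $\ent(\nu)=\int\log J\,d\nu$, then there is an $E$-flat orbit for some $E$.
\end{prop}
\begin{proof}
The space $E(z)$ is invariant, so it equals a constant $E$ almost everywhere. Thus $\nu$ is supported on the closed invariant set $\cN_E=\{z:E\subset E(z)\}$. If $E=\bR^d$ we are done. Otherwise, the Jacobi equation splits along $E\oplus E^\perp$. The proof of Lemma \ref{lem:contr} applies in $E^\perp$, with $\xi_j=0$, on a compact set of positive measure where $E(z)=E$. So $\nu$ has at least $\dim E^\perp$ positive exponents.

By \cite[Theorem A and Corollary 6.1.4]{LY}, equality in Ruelle's inequality implies that the conditional measures of $\nu$ on unstable manifolds have positive densities. Hence $\cN_E$ contains a closed disc $\cD$ of a local unstable manifold, with centre $z$, say. Lift $\cD$ to $\bR^{2d}$.

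On each $T^j\cD$ we have $ME=0$, so the $E$-component of $h$ is constant there. Let $u_j$ be the difference of two distinct orbits starting in $\cD$. Its $E$-component is affine in $j$ and tends to zero as $j\to-\infty$, so it vanishes. Also, $|u_j|$ is convex and tends to zero in the past, so it is strictly increasing.

Therefore $z'\mapsto x_n'$ maps $\cD$ injectively into $x_n+E^\perp$, and the two have the same dimension. By convexity and compactness, $\partial\cD$ is sent to distance at least $cn$ from $x_n$. By invariance of domain, the image contains the ball of radius $cn$ around $x_n$ in $x_n+E^\perp$. On this ball $ME=0$. Any limit point of $T^nz$ in $\bT^{2d}$ thus has an $E$-flat orbit.
\end{proof}

\begin{prop}\label{prop:obstr}
If there is an $E$-flat orbit, then $E$ is rational and $B$-invariant, and $T$ is not exponentially mixing.
\end{prop}
\begin{proof}
Let $z$ have an $E$-flat orbit, and let $F$ be the smallest rational subspace containing $E^\perp$. By periodicity and density, $ME=0$ on $x_0+F$, so the $E$-component of $h$ is constant there. Thus $Bk\in E^\perp$ for all integer $k\in F$, that is $BF\subset E^\perp\subset F$. Since $B$ is invertible, $BF=E^\perp=F$. This proves the first claim.

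Let $z'$ be within $n^{-4}$ of $z$, and let $u_j$ be the $E$-component of $x_j'-x_j$. The $E$-component of $h$ is constant on $x_j+E^\perp$ and has zero derivative there, so $|\Delta u_j|\ll|u_j|^2$. By induction, $|u_j|\ll n^{-3}$ for $0\le j\le n$. Hence $x'_n$ is $\cO(n^{-3})$-close to the closed set $\{ME=0\}$, which is proper because $BE\ne0$. Let $\Psi$ be a bump function supported away from this set, and $\Phi$ a bump function of radius $n^{-4}$ at $z$. For large $n$ we get $|\corr(\Phi,\Psi,n)|\gg n^{-8d}$, while $\|\Phi\|_{\cC^1}\ll n^4$.
\end{proof}

\begin{prop}\label{prop:finite}
If $V$ is analytic and $B$ is irreducible, then $\cN$ is finite.
\end{prop}
\begin{proof}
For a unit vector $e$ let $\cN_e=\{z:e\in E(z)\}$. The set of pairs $(z,e)$ with $z\in\cN_e$ is the common zero set of a family of analytic functions on a compact manifold. By Noetherianity \cite{Fri}, finitely many of them suffice. Hence each $\cN_e$ is locally connected by piecewise analytic arcs, and has at most $C$ components, with $C$ independent of $e$ \cite{DM}.

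The function $\langle h(x),e\rangle$ is locally constant on the lift of $\cN_e$. So a loop in $\cN_e$ with homology class $(k,l)\in\bZ^{2d}$ has $\langle Bk,e\rangle=0$. The span of these classes is invariant under $T_B$, hence under $T_B+T_B^{-1}=2+\operatorname{diag}(B,B)$. The vectors $k$ thus span a proper rational $B$-invariant subspace, which must be zero. Since $T_B(0,l)=(l,l)$, all the classes vanish.

It follows that the components of the lift of $\cN_e$ have bounded diameter. They are permuted by $T$, so they are points by Lemma \ref{lem:conj}. Hence $\#\cN_e\le C$, and every neutral point has period at most $C$. There are finitely many such points, again by Lemma \ref{lem:conj}.
\end{proof}

\section{Markov partitions}\label{sec:MP}
From now on we are in one of two cases.
\begin{itemize}
\item \emph{Case I:} there is no $E$-flat orbit.
\item \emph{Case II:} $T$ is almost Anosov and has a flat point.
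\end{itemize}

By Lemma \ref{lem:conj} and \cite{Bo}, $T$ is expansive and has a Markov partition. This gives a mixing subshift of finite type $(\Sigma,\sigma)$ and a boundedly finite-to-one factor map $\pi:\Sigma\to\bT^{2d}$. Let $\mu$ be an invariant lift of $\leb$. We regard functions on the torus as functions on $\Sigma$.

Recode $\Sigma$, taking as symbols its words on $[-r,r]$ with $r$ large. A symbol is \emph{bad} if its cylinder meets $\pi^{-1}\cN$, and \emph{good} otherwise. Let $G$ be the set of sequences with a good symbol at time $0$. We apply Lemmas \ref{lem:contr} and \ref{lem:U} with $\cK=\pi G$. For $r$ large the following hold.
\begin{enumerate}
\item[(a)] The cylinder of each symbol projects to a set much smaller than the expansivity constant.
\item[(b)] Two periodic sequences with coprime periods use only good symbols. This is possible because $M$ is somewhere invertible, so $\pi^{-1}\cN\ne\Sigma$.
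\item[(c)] In Case II, the bad cylinders project into the $\delta/2$-neighbourhood of $\cN$. Since $\pi^{-1}\cN$ is finite, each bad symbol has a unique bad successor.
\end{enumerate}

For a word $w=\omega_0\dots\omega_n$, put $|w|=n$ and $\|w\|=\max_{[w]}J_n^{-1}$. We concatenate words along a common end symbol. Then $\|ww'\|\le\|w\|\|w'\|$ and, by \eqref{eq:vol} and Lemma \ref{lem:U},
\begin{equation}\label{eq:cyl}
\mu[w]\ll\|w\| .
\end{equation}
An \emph{excursion} is a word with $|w|\ge1$ whose two end symbols are good and whose other symbols are bad. A \emph{chain} is a concatenation of excursions.

\begin{lem}\label{lem:chains}
The sum of $\|w\|$ over the chains with $|w|=n$ is $\cO(n^{4d})$.
\end{lem}
\begin{proof}
Choose $z_w\in\pi[w]$ realising $\|w\|$, and move its endpoints by at most $cn^{-2}$, with $c$ small. Since $\log D_n\ll n$, Lemmas \ref{lem:U} and \ref{lem:dist} show that the resulting set has measure $\gg n^{-4d}\|w\|$.

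These sets have bounded overlap. Indeed, consider chains with the same end symbols whose sets have a common point. Extend them all by the same past and the same future. By expansivity, the resulting sequences have the same image under $\pi$, so there are boundedly many of them.
\end{proof}

\begin{lem}\label{lem:exc}
For $r$ large, the sum of $\|w\|$ over the excursions with $|w|=\ell$ is $\cO(e^{-c\ell})$ in Case I. In Case II it is $\cO(\ell^{-1-c})$.
\end{lem}
\begin{proof}
In Case I, the continuous potential $-\log J$ has an ergodic equilibrium state on the subshift $\pi^{-1}\cN$, if this is not empty. As $\pi$ preserves entropy, Proposition \ref{prop:rigid} shows that the pressure is negative. So for some $n_0$, before recoding, the sum of $\|w\|$ over the words with $|w|=n_0$ that occur in $\pi^{-1}\cN$ is less than one. If $r\ge n_0$, then up to boundedly many symbols an excursion is a concatenation of such words. The claim follows.

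In Case II there are boundedly many excursions of each length, by (c), and $J_\ell\gg D_\ell\ge\ell^d$ on each of them. This suffices if $d\ge2$.

Let $d=1$. By \eqref{eq:type}, $M$ has a zero of finite order at $p_j$, so it is monotone on each side, and $|h_j(u_j)|\le M(x_j)|u_j|$. The sequence $D_j$ solves $\Delta D_j=M(x_j)D_j$ with $D_0=0$ and $D_1=1$. By Lemma \ref{lem:KO}, at some time $j$ in the middle half of the excursion,
\[
|u_j|\le C\ell^{-1-\alpha}D_j,\qquad|u_j-u_{j-1}|\le C\ell^{-1-\alpha}(D_j-D_{j-1}).
\]
By induction these inequalities persist up to $j=\ell$. At that time the orbit is in $\pi G$, away from $\cN$. Hence $D_\ell\gg\ell^{1+\alpha}$.
\end{proof}

In both cases we can therefore fix $s>0$ such that
\begin{equation}\label{eq:moment}
\sum_{\text{excursions}}|w|^s\|w\|<\infty .
\end{equation}
The sequences with only bad symbols form a $\mu$-null set. This follows from \eqref{eq:cyl}, together with the proof above in Case I, and from \eqref{eq:vol} and (c) in Case II. By invariance, almost every sequence has infinitely many good symbols in both directions.

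\section{First return map}\label{sec:ret}
\subsection{The inducing set}
Long excursions can cause large distortion, so we induce at good times that are far from all of them. For $\omega\in G$, let $\dots<t_{-1}<t_0=0<t_1<\dots$ be the good times, and put $\ell_i=t_{i+1}-t_i$. Let $\Lambda=4/|\log\theta|$, and let $L$ be a large constant.

\begin{defin}
The $j$-th excursion \emph{covers} the time $t_i$ if $\ell_j>L$ and $|i-j|\le\Lambda\log\ell_j$. A good time that is not covered is a \emph{cut}. A word between consecutive cuts is a \emph{block}. Let $Y\subset G$ be the set where $0$ is a cut, and let $\tau$ be the first return time to $Y$.
\end{defin}

\begin{lem}\label{lem:press}
Let $Z_N$ be the sum of $\|w\|$ over the chains of $N$ excursions. Then $Z_N\le e^{o(N)}$.
\end{lem}
\begin{proof}
The sequence $Z_N$ is finite and submultiplicative, so $N^{-1}\log Z_N$ has a limit $\lambda$. Suppose $\lambda>0$, and put $\ell=e^{\lambda N/(8d+2)}$. Apply Lemma \ref{lem:chains} to the chains whose excursions all have length at most $\ell$. In every other chain, apply \eqref{eq:moment} to one longer excursion. With $Z_0=1$, this gives
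\[
Z_N\ll(N\ell)^{4d+1}+\ell^{-s}\sum_{i+j=N-1}Z_iZ_j\le e^{\lambda N/2+o(N)}+\ell^{-s}e^{\lambda N+o(N)},
\]
which contradicts the definition of $\lambda$.
\end{proof}

\begin{prop}\label{prop:cuts}
For $L$ large, $\mu\{\omega\in G:\text{none of }t_1,\dots,t_N\text{ is a cut}\}\ll e^{-cN}$. In Case I, $\mu(Y\cap\{\tau>n\})\ll e^{-cn}$.
\end{prop}
\begin{proof}
Define $\tilde Z_N$ like $Z_N$, with the extra factor $\prod_{\ell_j>L}\ell_j^s$. It is submultiplicative. By \eqref{eq:moment}, $\tilde Z_N\to Z_N$ as $L\to\infty$ for each fixed $N$. So Lemma \ref{lem:press} gives $\tilde Z_N\ll e^{sN/(18\Lambda)}$ for $L$ large.

Suppose that $t_1,\dots,t_N$ are all covered. If one of them is covered by an excursion with $j\notin[-N,2N)$, then $\Lambda\log\ell_j\ge|j|/2$. Otherwise, the sum of $3\Lambda\log\ell_j$ over the $j\in[-N,2N)$ with $\ell_j>L$ is at least $N$. Since $\mu|_G$ is invariant under the first return to $G$, \eqref{eq:cyl} bounds the measure of the two events by a constant times
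\[
\sum_{|j|\ge N}e^{-s|j|/(2\Lambda)}+\tilde Z_{3N}\,e^{-sN/(3\Lambda)}\ll e^{-cN}.
\]
In Case I, Lemma \ref{lem:exc} also gives $\mu(G\cap\{t_N>n\})\ll C^Ne^{-cn}$. The second claim follows by taking $N$ to be a small multiple of $n$.
\end{proof}

Thus almost every sequence has infinitely many cuts in both directions. For the rest of this section we are in Case II.

\subsection{Analysis near a flat point}
If $p\in\cN$ is not flat, then $D_n\ge\prod_j\det(1+M(x_j))$ grows exponentially along nearby orbits. By \eqref{eq:vol}, $a_n(p)\ll e^{-cn}$.

\begin{prop}\label{prop:local}
If $p$ is flat, then $n^{-3d}\ll a_n(p)\ll n^{-d-2\alpha d}$. Moreover, Theorem \ref{thm:poly}(ii) holds.
\end{prop}
\begin{proof}
We have $D_n(p)=n^d$. By Lemma \ref{lem:dist}, $D_n\ll n^d$ when both endpoints are within $1/n$ of those of $p$. This gives the lower bound. If an orbit follows that of $p$ for $3n$ steps, then $|u_n|,|u_{2n}|\ll n^{-\alpha}$ by Lemma \ref{lem:KO}. Now \eqref{eq:vol} on $[n,2n]$ gives the upper bound.

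In (ii), condition \eqref{eq:type} holds at $p$ with $q=\deg P$. Move the origin of time to the midpoint of $[0,n]$, and use the coordinates $(n^\alpha u_0,\,n^{1+\alpha}(u_1-u_0))$. In these coordinates the set defining $a_n(p)$ has volume $n^{d(1+2\alpha)}a_n(p)$, and it is uniformly bounded by Lemma \ref{lem:KO}.

Fix the rescaled initial data. The function $\xi_n(j/n)=n^\alpha u_j$ solves $n^2\Delta\xi_n=\nabla P(\xi_n)+o(1)$. So it converges to the solution $\xi$ of $\ddot\xi=\nabla P(\xi)$ on compact parts of its interval of existence. If $\xi$ exists on $[-\frac12,\frac12]$, the data belong to our set for large $n$. If $\xi$ blows up inside $(-\frac12,\frac12)$ they do not, because Lemma \ref{lem:KO} would give $|\xi_n(t)|\ll(\frac12-|t|)^{-\alpha}$.

The scaling $\xi(t)\mapsto\lambda^\alpha\xi(\lambda t)$ divides blow-up times by $\lambda$. Hence the data that blow up exactly at $\pm\frac12$ form a null set. We conclude by dominated convergence, since $1+2\alpha=(q+2)/(q-2)$.
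\end{proof}

\subsection{Analysis for analytic potentials}
In general there is no scaling limit. To prove Theorem \ref{thm:poly}(i), we compare $a_n(p)$ with the volume of a subanalytic set.

Here \emph{definable} means globally subanalytic. The following standard facts hold uniformly in a definable family \cite{DM}. Subsets of $\bR$ have $\cO(1)$ components. Choices can be made definably. Bounded curves are piecewise $\cC^1$ with length $\cO(1)$. For fixed $k$, a bounded function on an interval of length $\gg1$ has $\cC^k$ norm $\cO(1)$ on a subinterval of length $\gg1$.

\begin{lem}\label{lem:tame}
Let $F$ range over a definable family of real $\cC^1$ functions on $[0,1]\times\{|\xi|\le1\}$. Let $k\in\bN$, let $\zeta>0$ be small, let $\xi(t)$ be a $1$-Lipschitz path, and put $f(t)=F(t,\xi(t))$. Suppose that $|f|\le1$ on a $\zeta$-dense set and that $\int_0^1|\partial_\xi F(t,\xi(t))|\,dt\le\zeta$. Then, on an interval of length $\gg1$, $f$ is within $\cO(\sqrt\zeta)$ of a function of $\cC^k$ norm $\cO(1)$.
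\end{lem}
\begin{proof}
Consider the set of $t$ for which some $\xi$ satisfies $|F|\le2$ and $|\partial_tF|>C_1(1+|\partial_\xi F|)$. This set or its complement contains an interval $I$ of length $\gg1$, uniformly in $C_1$. In the first case, choose such a point $\hat\xi(t)$ definably. At some $t$, both $\hat\xi(t)$ and $F(t,\hat\xi(t))$ have derivative $\cO(1)$, which is impossible for $C_1$ large. So on $I$ we have $|f'|\ll1+|\partial_\xi F|$ whenever $|f|\le2$. The hypotheses then give
\begin{equation}\label{eq:modulus}
|f(t)|\le2,\qquad|f(t)-f(t')|\ll|t-t'|+\zeta\qquad(t,t'\in I).
\end{equation}

For fixed $t$, consider the values in $[-2,2]$ that $F(t,\cdot)$ takes at points with $|\partial_\xi F|\le\sqrt\zeta$. They form $\cO(1)$ intervals. Each has length $\cO(\sqrt\zeta)$, since a definable choice of preimages is a curve of length $\cO(1)$ and speed at least $\zeta^{-1/2}$. After shrinking $I$, the number of these intervals is constant, and their left endpoints $f_i(t)$ have $\cC^k$ norm $\cO(1)$.

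By Chebyshev's inequality, $f(t)$ lies in one of these intervals for all $t$ outside a set of measure $\sqrt\zeta$. By \eqref{eq:modulus}, for every $t\in I$ it is within $C_2\sqrt\zeta$ of some $f_i(t)$. Shrink $I$ so that each inequality $|f_i-f_{i'}|\le3C_2\sqrt\zeta$ holds everywhere or nowhere on $I$. Being continuous, $f$ then stays within $\cO(\sqrt\zeta)$ of a single $f_i$.
\end{proof}

Let $V$ be analytic and $p$ flat. Put $g_j(u)=\tr M(p_j+u)$, which bounds the norm of $Dh_j(u)$. A \emph{quasi-polynomial} is a family $X=(X_i)_{i\in\bZ/\kappa\bZ}$ of polynomial maps $\bR\to\bR^d$. It represents the sequence $X_j(j)$.

Let $S_K(r)$ be the set of $z$ near $p$ for which there is a quasi-polynomial of degree at most $K$ with $|u_j-X_j(j)|\le r^{-4}$ for $j=-1,0$, and such that, for all $i$ and all real $t\in[-1,r]$,
\begin{equation}\label{eq:pseudo}
\begin{gathered}
|X_i(t)|\le\delta/10,\qquad g_i(X_i(t))\le r^{-2},\\
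|X_{i+1}(t+1)-2X_i(t)+X_{i-1}(t-1)-h_i(X_i(t))|\le r^{-4}.
\end{gathered}
\end{equation}
This is a definable family. By \cite{CLR}, the volume in such a family is a polynomial in definable functions of $r$ and their logarithms. Definable functions of one variable have Puiseux expansions, so $\leb(S_K(r))=r^{-\gamma_K+o(1)}$ for some $\gamma_K$. Taking $X=0$ shows that $\gamma_K\le8d$.

For $z\in S_K(r)$ put $e_j=u_j-X_j(j)$. By \eqref{eq:glaeser}, $|\Delta e_j|\ll r^{-2}|e_j|+r^{-4}$ as long as $|e_j|\le1/r$. Gronwall's inequality gives $|e_j|\ll r^{-2}$ for $j\le r$. Thus, for large $n$,
\begin{equation}\label{eq:SK}
a_n(p)\ge\leb(S_K(n)).
\end{equation}
The next lemma is an approximate converse.

\begin{lem}\label{lem:approx}
For each small $\ve>0$ there is $K$ such that the following holds for large $n$, with $r=n^{1-4\ve}$. If $|u_j|\le\delta$ on $[0,n]$ and $\log D_n(z)\le n^{\ve/2}$, then $T^jz\in S_K(r)$ for $\gg r$ values of $j\in[0,n]$.
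\end{lem}
\begin{proof}
\emph{A slow interval.} Put $\ell=n^{1-\ve}$, and take $\gg n^\ve$ disjoint intervals of length $3\ell$ in $[n/3,2n/3]$. As a quadratic form, $H_0^{-1}$ dominates the direct sum of their Dirichlet Green matrices. The diagonal entries of these matrices are at least $\ell/2$ on the middle thirds $I$. Hence
\[
n^{-d}D_n=\det(1+\cM^{1/2}H_0^{-1}\cM^{1/2})\ge\prod_I\Big(1+\frac\ell2\sum_{j\in I}g_j(u_j)\Big).
\]
So for one of the intervals $I$,
\begin{equation}\label{eq:slow}
\sum_{j\in I}g_j(u_j)\le1/\ell .
\end{equation}
On $I$ we also have $|u_{j+\kappa}-u_j|\ll1/\ell$, by Lemma \ref{lem:KO}.

\emph{Successive approximations.} Let $m_*=\lceil10/\ve\rceil$. We claim that for $0\le m\le m_*$ there are an interval $I_m\subset I$ of length $L_m\gg n^{1-2\ve-m\ve/m_*}$, with $L_m\le n^{1-2\ve}$, and a quasi-polynomial $Q$ of degree $\cO(1)$, such that
\[
|h_j(u_j)-Q_j(j)|\le\lambda_m:=C_m\ell^{-2}n^{-m\ve/2}\qquad(j\in I_m).
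\]
For $m=0$, \eqref{eq:slow} and \eqref{eq:glaeser} show that $h_j(u_j)$ varies by $\cO(\ell^{-2})$ along each residue class in $I$. So constant $Q_i$ will do.

Assume the claim for $m$, and write $I_m=[j_0,j_0+L_m]$. Let $X$ be the quasi-polynomial, of degree $\cO(1)$, that solves $\Delta X=Q$ and agrees with $u$ at the ends of $I_m$. Put $\rho=\lambda_mL_m^2$. The error $e_j=u_j-X_j(j)$ satisfies $|e_j|\le\rho$ and $|e_{j+1}-e_j|\le\rho/L_m\ll1/\ell$. Thus $X_i$ oscillates by $\cO(L_m/\ell)$ on its residue class. As its degree is bounded, $|X_i'|\ll1/\ell$ on $I_m$.

For each residue $i$ define
\[
F(t,\xi)=\lambda_m^{-1}\big[h_i(X_i(j_0+L_mt)+\rho\xi)-Q_i(j_0+L_mt)\big].
\]
These functions belong to a fixed definable family. Let $\xi(t)$ interpolate linearly the values $e_j/\rho$ at the nodes $j_0+L_mt=j\equiv i$, and be constant near the ends. This path is $1$-Lipschitz, and $|F|\le1$ at the nodes. Between two nodes the argument of $h_i$ moves by $\cO(1/\ell)$. So, by \eqref{eq:glaeser} and \eqref{eq:slow},
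\[
\int_0^1|\partial_\xi F(t,\xi(t))|\,dt\ll L_m\sum_{j\in I}\big(g_j(u_j)+\ell^{-2}\big)\ll n^{-\ve}.
\]
Apply Lemma \ref{lem:tame}, with $\zeta=Cn^{-\ve}$ and $k=m_*$, to each component and each residue in turn, on nested intervals. Then restrict to a subinterval of relative length $n^{-\ve/m_*}$, and replace the $\cC^k$ functions by their Taylor polynomials. The total error in $F$ is $\cO(n^{-\ve/2})$. This proves the claim for $m+1$.

\emph{Conclusion.} For $m=m_*$, the corresponding $X$ has $|e_j|\ll n^{-5}$ on an interval of length $\gg n^{1-3\ve}$. By \eqref{eq:slow} and Lemma \ref{lem:KO}, conditions \eqref{eq:pseudo} hold at all but $\cO(r^2/\ell)$ of the integers $t\equiv i$ in this interval. The real $t$ at which they fail form $\cO(1)$ intervals, which must then have length $\cO(r^2/\ell)=o(r)$. So \eqref{eq:pseudo} holds for all $i$ on an interval of length $3r$. Every multiple $j$ of $\kappa$ in its middle third has $T^jz\in S_K(r)$.
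\end{proof}

\begin{prop}\label{prop:limit}
Theorem \ref{thm:poly}(i) holds.
\end{prop}
\begin{proof}
By \eqref{eq:vol}, Lemma \ref{lem:approx} and the invariance of $\leb$,
\[
a_n(p)\ll e^{-n^{\ve/2}}+n^{4\ve}\,\leb(S_K(n^{1-4\ve})).
\]
Together with \eqref{eq:SK} and $\gamma_K\le8d$, this shows that the upper and lower limits of $\log a_n(p)/\log n$ differ by at most $4\ve(1+8d)$. Let $\ve\to0$.
\end{proof}

\subsection{A long return consists of one long excursion}
Let $O$ be the closed $\delta$-neighbourhood of $\cN$, and $O_n=\bigcap_{j=0}^nT^{-j}O$. Then $\leb(O_n)=\sum_{p\in\cN}a_n(p)\le n^{-\gamma+o(1)}$. The differences $\leb(O_n)-\leb(O_{n+1})=\leb(T^{-1}O_n\setminus O)$ are nonincreasing, so they are at most $n^{-\gamma-1+o(1)}$. Hence, for $r\le n/4$,
\begin{equation}\label{eq:ends}
\leb\big(T^{-r}O_{n-2r}\setminus T^rO_{n+2r}\big)\le r\,n^{-\gamma-1+o(1)}.
\end{equation}
Let $\cB_n\subset\Sigma$ be the set where all symbols in $[0,n]$ are bad. By Lemma \ref{lem:KO} and (c), for large $r$,
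\begin{equation}\label{eq:sandwich}
\pi^{-1}(T^rO_{n+2r})\subset\cB_n\subset\pi^{-1}O_n .
\end{equation}
Let $\chi_n$ be the number of cuts in $(0,n]$.

\begin{prop}\label{prop:one}
For some $\ve'>0$, $\mu(\{\chi_n\le\log^2n\}\setminus\cB_n)\ll n^{-\gamma-\ve'}$. Consequently, $\mu(Y\cap\{\tau>n\})\le n^{-\gamma-1+o(1)}$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:cuts}, we may discard a superpolynomially small set and assume that $[0,n]$ contains at most $N=\log^5n$ good times. Let $\ve>0$ be small and put $\ell=n^{1-\ve}$.

Suppose that at most one run of bad symbols in $[0,n]$ has length at least $\ell$. Then one run contains $[r,n-r]$, where $r=(N+1)(\ell+1)$. By \eqref{eq:ends} and \eqref{eq:sandwich}, the sequences of this kind outside $\cB_n$ have measure at most $n^{-\gamma-\ve+o(1)}$.

It remains to treat the sequences with two such runs. Let $W_k\subset\bT^{2d}$ be the projection of those in which the second long run starts right after the good time $k$. Only $e^{\cO(\log^6n)}$ words occur on $[0,n]$. So, by \eqref{eq:vol}, we may remove from $W_k$ the points with $\log D_k>n^\ve$. We will show that $W_k$ fills only a small part of a neighbourhood on which the distortion is bounded.

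Fix $x_0$, and use $x_k$ as the remaining coordinate. Take two lifted points of $W_k$ with $|x_k-x_k'|\le1/n$, and put $u_j=x_j-x_j'$. Since $u_0=0$, the norm $|u_j|$ is nondecreasing for $j\ge0$. As $k$ is good, \eqref{eq:strict} gives $|u_{k+R}|\ge(1+c)|u_k|$. By convexity, $|u_{k+\ell/2}|\gg\ell|u_k|$. On the other hand, both orbits follow the same neutral orbit after time $k$, so $|u_{k+\ell/2}|\ll\ell^{-\alpha}$ by Lemma \ref{lem:KO}. Hence $|u_k|\le\rho':=C\ell^{-1-\alpha}$, which is $o(1/n)$ for small $\ve$.

Thus, for fixed $x_0$, the set $W_k$ splits into clusters of diameter at most $\rho'$, at mutual distance at least $1/n$. In each cluster choose a point where $D_k^{-1}$ is at least half its supremum. Take the ball of radius $\rho=n^{-1-\ve}$ around that point. These balls are disjoint. By Lemma \ref{lem:dist}, $D_k^{-1}$ is at least $c$ times its central value on each of them. Therefore
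\[
\leb(W_k)\ll(\rho'/\rho)^d\,\leb(\widehat W_k),
\]
where $\widehat W_k$ is the set of points whose orbit stays $C\rho$-close, during $[0,k]$, to an orbit from $W_k$.

A point of $\widehat W_k$ spends $\ell$ consecutive times of $[0,n]$ in $O$. So $\bigcup_k\widehat W_k$ has measure $\ll(n/\ell)\,\leb(O_{\ell/3})$. Let $\delta_1=\operatorname{dist}(\pi G,\cN)$. A point of $\widehat W_k$ is at distance at least $\delta_1/2$ from $\cN$ at time $k$. By Lemma \ref{lem:KO}, this happens at only $\cO(N)$ times in $[0,k]$. Hence each point belongs to $\cO(N)$ of the sets $\widehat W_k$, and
\[
\sum_k\leb(W_k)\ll N(\rho'/\rho)^d\,n^\ve\,\leb(O_{\ell/3})\le n^{-\gamma-\alpha d+\cO(\ve)}.
\]
This proves the first claim. The second follows from $n\,\mu(Y\cap\{\tau>2n\})\le\mu\{\chi_n=0\}$.
\end{proof}

\section{Mixing rates}\label{sec:mix}
We return to both cases. An excursion never covers a time beyond a cut. So in any admissible concatenation of blocks, the cuts are exactly the junctions. Up to a null set, the first return map to $Y$ is therefore a Markov shift whose symbols are the blocks. Its transitions depend only on the end symbols, so it has big images and preimages. For $L$ large it is mixing, by (b), since every excursion of length at most $L$ is a block.

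\begin{lem}\label{lem:holder}
If $\omega,\omega'\in Y$ have the same blocks in positions $-k,\dots,k$, then $|\log J_\tau(\omega)-\log J_\tau(\omega')|\ll\theta^{k/2}$.
\end{lem}
\begin{proof}
Let these blocks occupy $[t_a,t_b]$, and put $e(i)=\min(i-a,b-i)$. Since $t_a$ and $t_b$ are cuts, $\ell_i\le L\theta^{-e(i)/4}$ for $a\le i<b$. The distance between the two orbits is convex, hence nondecreasing in one direction from any given time. So Lemma \ref{lem:contr} gives $|x_j-x_j'|\ll\theta^{e(i)}$ for $t_i\le j<t_{i+1}$.

Write $U_j,M_j$ for the values of $U,M$ along the first orbit, and $A_j=(1+U_j+M_j)^{-1}$. Use primes for the second orbit. Then
\[
U_{j+1}-U_{j+1}'=A_j'\,(U_j-U_j'+M_j-M_j')\,A_j .
\]
We have $\|A_j'\|\le1$. By Lemma \ref{lem:contr}, $\|A_{j'}\cdots A_j\|\ll\theta^N$ if $[j',j]$ contains $N$ good times. Thus, for $t_i\le j<t_{i+1}$,
\[
\|U_j-U_j'\|\ll\theta^{i-a}+\sum_{i'=a}^i\ell_{i'}\,\theta^{i-i'}\theta^{e(i')}\ll\theta^{3e(i)/4},
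\]
where we used $e(i')\ge e(i)-(i-i')$. The $i$-th excursion therefore contributes $\cO(\ell_i\theta^{3e(i)/4})=\cO(\theta^{e(i)/2})$ to the difference of the logarithms. In the central block $e(i)\ge k$, and each value of $e(i)$ occurs at most twice.
\end{proof}

\textit{Gibbs property.} By the formulas of Pesin, Abramov and Kac, the normalised measure $\mu_Y$ satisfies $\ent(\mu_Y)=\int\log J_\tau\,d\mu_Y<\infty$. By Ruelle's inequality, the potential $-\log J_\tau\le0$ has nonpositive pressure on every subshift with finitely many blocks. Hence its Gurevich pressure is zero, and $\mu_Y$ is an equilibrium state.

By Lemma \ref{lem:holder} and Sinai's lemma, this potential is cohomologous, through a bounded function, to a one-sided H\"older potential. For such a potential, bounded above and of finite pressure, an equilibrium state is unique and is given by the eigendata of the Ruelle operator \cite{BS}. With big images and preimages, it is a Gibbs measure \cite{Sa2}. So the one-sided block shift is a mixing Gibbs--Markov map for $\mu_Y$.

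Let $\cL$ be its transfer operator on H\"older functions. The following facts are standard \cite{AD}. The operator $\cL$ has a spectral gap. We have $\|\cL^k1_Z\|\ll\mu(Z)$ for every cylinder $Z$ of $k$ blocks. The operators $R_n=\cL(1_{\tau=n}\,\cdot)$ satisfy $\|R_n\|\ll\mu_Y(\tau=n)$. For $|\zeta|\le1$, the operator $1-\sum\zeta^nR_n$ is invertible unless $|\zeta|=1$ and $\zeta^\tau$ is a continuous coboundary. By (b), this happens only for $\zeta=1$.

\textit{Renewal operators.} Define $T_n$ by $\sum\zeta^nT_n=(1-\sum\zeta^nR_n)^{-1}$. Given the facts above, \cite[Theorem 1.1]{Go} shows that, if $\mu_Y(\tau>n)\ll n^{-\beta}$ with $\beta>2$, then
\begin{equation}\label{eq:renewal}
T_nf=v_n\int_Yf\,d\mu+\cO(n^{-\beta}\|f\|),\qquad v_n-v_{n-1}\ll n^{-\beta},
\end{equation}
for a scalar sequence $v_n$. If $\tau$ has an exponential tail, the generating function is meromorphic in a disc of radius greater than one, with only a simple pole at $1$. Then \eqref{eq:renewal} holds with $e^{-cn}$ in place of $n^{-\beta}$.

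\begin{proof}[Proof of Theorem \ref{thm:poly}]
By Propositions \ref{prop:local} and \ref{prop:limit}, only \eqref{eq:main} remains. Since $\gamma>1$, we can fix $\beta$ with $\max(2,\gamma)<\beta<\gamma+1$. By Proposition \ref{prop:one}, \eqref{eq:renewal} applies. Let $\Phi,\Psi$ have zero mean and norm one.

Number the blocks so that block $0$ starts at the last cut at or before time $0$. Condition $\Phi$ on the blocks $-k,\dots,k$ and on the position of time $0$ in block $0$. Let $\Phi_k$, $k\ge0$, be the martingale differences. They have zero mean and $\Phi=\sum\Phi_k$. By Lemma \ref{lem:contr}, $\|\Phi_k\|_\infty\ll\theta^{\eta k}$. Define $\Psi_l$ in the same way. We split $\int\Phi_k\cdot\Psi_l\circ\sigma^n\,d\mu$ according to whether $\chi_n>k+l$.

If $\chi_n>k+l$, the two factors depend on disjoint groups of blocks. Let $i$ be the time at which block $k+1$ starts, and $n-j$ the time at which block $\chi_n-l$ starts. Summing over $i$ and $j$ gives
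\begin{equation}\label{eq:conv}
\int_{\chi_n>k+l}\Phi_k\cdot\Psi_l\circ\sigma^n\,d\mu=\sum_{i+j\le n}\int_Y(T_{n-i-j}\phi_i)\,\psi_j\,d\mu .
\end{equation}
Here $\psi_j=1_{\chi_j=l}\,\Psi_l\circ\sigma^j$, which on $Y$ depends only on the future blocks. The function $\phi_i$ is the conditional expectation on $Y$, given the future blocks, of $(\Phi_k1_{\{\text{block }k+1\text{ starts at }i\}})\circ\sigma^{-i}$. It is a linear combination of functions $\cL^{2k+1}1_Z$.

Let $\tau_k$ be the $k$-th return time to $Y$. By invariance,
\begin{equation}\label{eq:phipsi}
\|\phi_i\|\ll\theta^{\eta k}\mu_Y(\tau_{k+1}\ge i),\qquad
\|\psi_j\|_{L^1}\ll\theta^{\eta l}\mu_Y(\tau_{l+1}\ge j),
\end{equation}
and $\mu_Y(\tau_k\ge i)\le k\,\mu_Y(\tau\ge i/k)\ll k^{1+\beta}i^{-\beta}$. Moreover, the sequences $\bar\phi_i=\int_Y\phi_i\,d\mu$ and $\bar\psi_j=\int_Y\psi_j\,d\mu$ sum to $\int\Phi_k\,d\mu=0$ and $\int\Psi_l\,d\mu=0$. In the next paragraph we omit the factor $\theta^{\eta(k+l)}((k+1)(l+1))^{1+\beta}$, which is summable.

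Insert \eqref{eq:renewal} into \eqref{eq:conv}. The remainder contributes $\cO(n^{-\beta})$. The main term equals $\sum_{i+j\le n}\bar\phi_i\psi^*_j$, where $\psi^*$ is the convolution of $\bar\psi$ with $(v_j-v_{j-1})_{j\ge0}$ and $v_{-1}=0$. The sequence $\psi^*_j$ is also $\cO(j^{-\beta})$ and sums to zero. So the partial sums of $\bar\phi$ and of $\psi^*$ up to $m$ are $\cO(m^{1-\beta})$. The terms with $i,j\le n/2$ then contribute $\cO(n^{2-2\beta})$. Those with $i>n/2$, or with $j>n/2$, contribute $\cO(n^{-\beta}\sum_mm^{1-\beta})$. As $\beta>2$, the sum of \eqref{eq:conv} over $k$ and $l$ is $\cO(n^{-\beta})$.

Now consider the integrals over $\{\chi_n\le k+l\}$, a set which contains $\cB_n$. The terms with $k+l>\log^2n$ are superpolynomially small. For the others, Proposition \ref{prop:one} allows us to replace the domain by $\cB_n$. Summing over $k$ and $l$,
\[
\corr(\Phi,\Psi,n)=\int_{\cB_n}\Phi\cdot\Psi\circ\sigma^n\,d\mu+\cO(n^{-\gamma-\ve'}+n^{-\beta}).
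\]
Finally, use \eqref{eq:ends} and \eqref{eq:sandwich} with $r=\sqrt n$. If $z\in T^rO_{n+2r}$ follows the orbit of $p$, then $z$ and $T^nz$ are $\cO(r^{-\alpha})$-close to $p$ and $T^np$, by Lemma \ref{lem:KO}. So the last integral equals $\sum_{p\in\cN}a_n(p)\Phi(p)\Psi(T^np)$, up to an error $(n^{-1/2}+n^{-\alpha\eta/2})\,n^{-\gamma+o(1)}$. The points that are not flat contribute an exponentially small amount. This proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
By Proposition \ref{prop:obstr}, it remains to prove exponential mixing in Case I. Proposition \ref{prop:cuts} and the Gibbs property give $\int e^{c\tau_k}d\mu_Y\le C^k$. Decreasing $c$ and using Jensen's inequality, we get $\mu_Y(\tau_k\ge i)\ll\theta^{-\eta k/2}e^{-ci}$.

Use the decomposition from the previous proof. The bounds \eqref{eq:renewal} and \eqref{eq:phipsi} are now exponential, so \eqref{eq:conv} is $\cO(\theta^{\eta(k+l)/2}e^{-cn})$. The same bound holds for the integral over $\{\chi_n\le k+l\}$, because this set has measure at most $\sum_{i>n}\mu_Y(\tau_{k+l+1}\ge i)$. Summing over $k$ and $l$ concludes the proof.
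\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:an}]
By Proposition \ref{prop:finite}, $T$ is almost Anosov. If it has no flat point, apply Theorem \ref{thm:exp}. Otherwise apply Theorem \ref{thm:poly}, including its statement (i).
\end{proof}

\end{document}
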